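\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Multiclass FIFO networks in the Halfin-Whitt heavy traffic regime.
Failure of square-root staffing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study open multiclass networks of many-server FIFO stations with offered loads of order $r\to\infty$. The square-root staffing rule gives each station order $\sqrt r$ spare servers and is expected to keep the steady state queues of order $\sqrt r$. For one Markovian station that each customer visits once, this is known to hold under every non-idling policy.

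We show that the rule fails in networks, even in Kelly networks, where all customers at a station have the same service time distribution. We construct a Kelly network with Poisson arrivals and Erlang service times which is stable at all subcritical loads, but whose diffusion scaled stationary distributions escape to infinity for every choice of the staffing coefficients. For an open cone of coefficients its mean queue length is at least of order $r$. With exponential service times of the same means the network has product form and the rule is valid.

We further consider a single FIFO pool whose customers return after delays, with class dependent service times. Under an explicit spectral condition, which can hold with three visits per customer, its steady state queue is at least of order $r$ whenever the number of spare servers is $o(r^{2/3}/\log r)$.
\end{abstract}

\section{Introduction}

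Large service systems are commonly staffed by the square-root rule: a station with offered load $r$ receives $r+\beta\sqrt r$ servers. Halfin and Whitt~\cite{HW} proved that a single class queue with exponential service then has a steady state queue of order $\sqrt r$, so that waiting times vanish while the utilization tends to one. See~\cite{LMZ} for a survey. The conclusion has proved very robust. It extends to general service times~\cite{GG,AR} and to abandonments~\cite{DDG}. Gamarnik and Stolyar~\cite{GS} established it for a multiclass Markovian pool under every non-idling policy, and called for tools to treat heterogeneous models in steady state. Their theorem was strengthened to uniform exponential ergodicity in~\cite{AHP}. Tightness is also known for some systems with several pools in parallel~\cite{S15,HAP}.

In all these models a customer is served once. In hospitals, contact centers and computer systems, customers pass through several stations or come back to the same one. For such networks there are finite horizon limit theorems~\cite{MMR}, and staffing procedures that treat the stations one at a time~\cite{YM}. In steady state these procedures rest on the product form, which under FIFO requires exponential service with one rate per station~\cite{Kelly}. It is natural to ask whether square-root staffing remains valid without the product form.

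Some restriction is needed, since a subcritical FIFO network may be unstable~\cite{B94,Seid}. The standard restriction is to Kelly networks, which are stable at all subcritical loads by a theorem of Bramson~\cite{B96}. Our first result is that square-root staffing fails in this class. The second is that it also fails for a single pool with returning customers, if their service times differ from visit to visit. In the second case even $r^{2/3-\eps}$ spare servers leave a queue of order $r$. All these systems are positive recurrent for each $r$, and the failure is invisible to finite horizon diffusion limits.

The closest earlier result is due to Stolyar and Yudovina~\cite{SY}. They found parallel server systems in which a load balancing rule makes the fluid equilibrium linearly unstable, and deduced that the diffusion scaled stationary distributions escape to infinity. Our second theorem also starts from an unstable eigenvalue. The new points there are that FIFO at one pool can produce it, and that it forces queues of order $r$ far beyond the Halfin-Whitt regime. The mechanism in the Kelly network is different and nonlinear. A many-server station with nearly constant service times repeats a disturbance once per service time, as observed for one overloaded queue by Liu and Whitt~\cite{LW}. We use many such stations to amplify a disturbance repeatedly. Oscillations caused by priorities or by routing controls in large systems were found in~\cite{RSV,PW}.

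Section~\ref{s:model} contains the model and the results, and Section~\ref{s:key} some equations and bounds used throughout. The theorem on Kelly networks is proved in Sections~\ref{s:kelly} and~\ref{s:linear}, and the theorem on a single pool in Section~\ref{s:pool}.

We use the following conventions. The norm $|\cdot|$ is the $\ell^1$ norm, and $f^*(t)=\sup_{u\le t}|f(u)|$. Functions defined for $t\ge0$ are set to zero for $t<0$. Convolution is written $F*f$. The letters $c,C$ denote positive constants that do not depend on $r$ and may change from line to line, and $r$ is always assumed to be large.

\section{Model and results}\label{s:model}

There are finitely many stations. Station $j$ either has $N_j$ servers and an unlimited FIFO queue, or has infinitely many servers. In the latter case it is called a \emph{delay station}. There are finitely many customer classes. Each class belongs to one station, has a phase-type service time distribution, and has a Poisson input whose rate is a multiple (possibly zero) of $r$. After service a customer changes class or leaves according to fixed probabilities, and every customer eventually leaves. All primitives are independent, and only the input rates and the $N_j$ depend on $r$. The network is a \emph{Kelly network} if all classes at each station $j$ have the same service time distribution $F_j$.

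A \emph{type} is a class together with a service phase. A waiting customer carries the phase in which its service will start. Let $\alpha r$ be the vector of input rates of the types, $\mu$ the vector of their completion rates, and $P$ their transition matrix. Put
\[
R=(\Id-P^T)\,\mathrm{diag}(\mu),\qquad \bar\psi=R^{-1}\alpha .
\]
We discard types that never occur, so $\bar\psi>0$. Let $\one_j$ be the indicator vector of the types at station $j$. The offered load there is $\rho_jr$, where $\rho_j=\one_j\cdot\bar\psi$, and the number of spare servers is $\Delta_j=N_j-\rho_jr$. The Halfin-Whitt regime is
\begin{equation}\label{hw}
\Delta_j/\sqrt r\to\beta_j>0\quad\text{for every station with finitely many servers.}
\end{equation}
Let $r\lambda_j$ be the total arrival rate to station $j$ in the traffic equations, and let the probability vector $p_j$ give the types of these arrivals.

The numbers in service of each type, together with the ordered lists of waiting customers, form a countable Markov chain. We restrict it to the states reachable from the empty one. Let $Z(t)$ and $Q(t)$ be the vectors of the numbers of customers of each type that are present and waiting, respectively. Put $z=Z-r\bar\psi$, and let $q=|Q|$ be the total queue length. Steady state variables have the argument $\infty$.

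\begin{thm}\label{t:kelly}
There is a Kelly network with Erlang service times and no delay stations, in which no customer visits a station twice, such that the following hold.\\
(i) The network is positive recurrent whenever all $\Delta_j>0$.\\
(ii) For every $\beta$ in \eqref{hw}, $|z(\infty)|/\sqrt r\to\infty$ in probability. Moreover, there is $c>0$ such that
\[
\liminf_{r\to\infty}\pr\big(q(\infty)>K\sqrt r\big)\ge c\qquad\text{for every }K .
\]
(iii) There are a station $0$ and $\vartheta>0$ such that $\beta_0\le\vartheta\min_{j\ne0}\beta_j$ implies
\[
\liminf_{r\to\infty}\E q(\infty)/r>0 .
\]
\end{thm}

Suppose that each service time in this network is replaced by an exponential one with the same mean, or that FIFO is replaced by processor sharing. Then each station has the stationary distribution of an $M/M/N_j$ queue~\cite{Kelly}, and $\E q(\infty)=O(\sqrt r)$. So the congestion is caused by making the service times \emph{less} variable. The network is very large, and we make no attempt to reduce its size.

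The second result concerns networks in which station $0$, the \emph{pool}, is the only one with finitely many servers. We normalize $\rho_0=1$, write $\Delta=\Delta_0$ and $p=p_0$, and define
\[
\chi(s)=\one_0\cdot(s\,\Id+R)^{-1}p=\int_0^\infty e^{-st}\,\one_0\cdot e^{-Rt}p\;dt .
\]
This is the Laplace transform of the probability that a typical customer who starts service in the pool at time $0$, and never waits, is in the pool at time $t$.

\begin{thm}\label{t:pool}
A network with one pool is positive recurrent whenever $\Delta>0$. Suppose that $\chi$ has a zero with positive real part and no zero on the imaginary axis. Then there is $c>0$ such that, for all staffing levels with $0<\Delta=o(r^{2/3}/\log r)$,
\[
\liminf_{r\to\infty}\pr\big(q(\infty)\ge cr\big)\ge c .
\]
\end{thm}

\begin{cor}
Let each customer queue for two consecutive exponential services of rate $\mu$ in the pool, stay away for an Erlang time with $8$ phases and mean $1$, and return for one exponential service of rate $1$. If $\mu$ is large enough, the conclusion of Theorem~\ref{t:pool} holds.
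\end{cor}

\begin{proof}
With $F=\mu/(s+\mu)$ and $D=(1+s/8)^{-8}$,
\[
3\chi(s)=\frac{2+F}{s+\mu}+\frac{1+DF+DF^2}{s+1}.
\]
As $\mu\to\infty$, $3(s+1)\chi\to1+2D$ locally uniformly near $\{\mathrm{Re}\,s\ge0\}$. The zeros of the limit are $8(2^{1/8}e^{i\pi k/8}-1)$ with $k$ odd. None is imaginary, and two have positive real part because $2^{1/8}\cos(\pi/8)>1.007$. As $|s|\to\infty$ on the imaginary axis, $3s\chi=3-F-F^2+o(1)$ uniformly in $\mu$, and $|3-F-F^2|\ge1$. Now apply Hurwitz's theorem.
\end{proof}

We do not know whether Theorem~\ref{t:kelly}(iii) holds for every $\beta$, or whether the exponent $2/3$ in Theorem~\ref{t:pool} can be increased.

\section{Key equations and bounds}\label{s:key}

The transitions of the chain are of finitely many kinds (external arrivals and ends of phases). Let $\xi(t)$ be the vector of their compensated counts. Their intensities are affine in $\psi=z-Q$, the centered vector of customers in service. The \emph{nominal} intensities, at $\psi=0$, are positive multiples of $r$. Let $q_j$ and $I_j$ be the queue length and the number of idle servers at station $j$. For a linear image $M$ of $\xi$,
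\begin{equation}\label{dyn}
dz=-R\psi\,dt+dM,\qquad \one_j\cdot\psi=\Delta_j-I_j,\qquad q_j=(\one_j\cdot z-\Delta_j)^+ .
\end{equation}
In particular $q\le|z|$. The centered workload $V_j=\one_j\cdot R^{-1}z$ satisfies
\begin{equation}\label{work}
dV_j=(I_j-\Delta_j)\,dt+\one_j\cdot R^{-1}dM .
\end{equation}
The matrix $e^{-Rt}$ is non-negative and decays exponentially, and
\begin{equation}\label{duh}
z(t)=e^{-Rt}z(0)+\int_0^te^{-R(t-u)}\big(RQ(u)\,du+dM(u)\big).
\end{equation}
For the stationary process this gives
\begin{equation}\label{stat}
z=R\bar Q+\Xi,\qquad \bar Q(t)=\int_{-\infty}^te^{-R(t-u)}Q(u)\,du\ge0,\qquad
\Xi(t)=\int_{-\infty}^te^{-R(t-u)}dM(u).
\end{equation}

Customers enter the set of delay stations with intensity at most $Cr$, so the population there is dominated by that of an infinite-server network with Poisson input. In steady state the total transition intensity therefore has mean $O(r)$, and it exceeds $Cr$ during a given unit interval with probability at most $Ce^{-cr}$. Let $\Omega_l$ be the oscillation of $\xi$ on $[l,l+1]$. Doob's inequality and the exponential martingale inequality give, for $\sqrt r\le v\le r$,
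\begin{equation}\label{noise}
\E\,\Omega_l^2\le Cr,\qquad \pr(\Omega_l>v)\le Ce^{-cv^2/r},\qquad
\pr\Big(\sup_{|t|\le r}|\Xi(t)|>Cv\Big)\le Cr\,e^{-cv^2/r}.
\end{equation}

FIFO enters our estimates through the next lemma, which says that a queue has almost the composition of its input. Let $\omega_j(t)$ be the elapsed wait of the first customer in queue $j$, and put $e=Q-\sum_jp_jq_j$. Note that $\one_j\cdot e=0$.

\begin{lem}\label{l:fifo}
There are $\eps_0>0$ and matrices $D_j$ with the following property. Suppose that on $[0,t]$ we have $|z|\le a\le\eps_0r$, and that $\xi$ oscillates by at most $a$ on each unit interval. If $t\ge Ca/r$, then $\omega_j=\omega_j(t)\le Ca/r$, and with $\mathcal E_j=|\xi(t)-\xi((t-\omega_j)-)|$,
\[
q_j(t)=r\lambda_j\omega_j+O\Big(\omega_j\sup_{[t-\omega_j,t]}|\psi|+\mathcal E_j\Big),\qquad
e(t)=\sum_j\Big(\int_{t-\omega_j}^tD_j\psi\,du+O(\mathcal E_j)\Big).
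\]
\end{lem}

\begin{proof}
The vector of arrivals to station $j$ has intensity $r\lambda_jp_j$ plus a linear function of $\psi$, and $|\psi|\le2a$. So its total intensity is at least $r\lambda_j/2$, and more than $a\ge q_j(t)$ customers arrive in $[t-Ca/r,t]$. Under FIFO the waiting customers are the most recent arrivals, namely those of $[t-\omega_j,t]$. Write their number as compensator plus martingale. The term $r\lambda_j\omega_jp_j$ cancels in $e$.
\end{proof}

The following lemma converts lower bounds on $z$ into lower bounds on the queue.

\begin{lem}\label{l:queue}
There is $c>0$ such that, if $a_r/\sqrt r\to\infty$ and $\pr(|z(\infty)|\ge a_r)\to1$, then $\liminf_r\pr(q(\infty)\ge ca_r)\ge c$.
\end{lem}

\begin{proof}
Fix $L$ with $|e^{-RL}|\le1/8$. Let $\tau$ be the time spent in $\{q\ge ca_r\}$ during $[0,L]$ by the stationary process. By \eqref{duh} and Gronwall's inequality, with suprema over $[0,L]$,
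\[
z^*\le C(|z(0)|+\xi^*),\qquad |z(L)|\le|z(0)|/8+C(ca_r+\tau z^*+\xi^*).
\]
Suppose that $\pr(q(\infty)\ge ca_r)<c$ along a subsequence, so that $\pr(\tau>\sqrt c)\le L\sqrt c$. If $c$ is small, then $a_r\le|z(0)|$ and $|z(L)|\le|z(0)|/2$ with probability at least $1-L\sqrt c-o(1)$. On this event
\[
\log(a_r+|z(L)|)-\log(a_r+|z(0)|)\le\log(3/4).
\]
The left side is always at most $C+\xi^*/a_r$, and $\E\xi^*=o(a_r)$. For small $c$ its mean is therefore negative. This is impossible for the difference of two identically distributed variables.
\end{proof}

We will also use the entropy inequality: for probability measures $\pr'$ and $\pr$ with relative entropy $\mathrm{Ent}(\pr'|\pr)$ and any event $E$,
\begin{equation}\label{ent}
\pr'(E)\log\big(1/\pr(E)\big)\le\mathrm{Ent}(\pr'|\pr)+\log2 .
\end{equation}
Changing Poisson input rates of order $r$ by $O(H)=o(r)$ on a bounded interval has relative entropy $O(H^2/r)$.

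\section{Proof of Theorem~\ref{t:kelly}(i) and (ii)}\label{s:kelly}

Statement (i) holds for every Kelly network without delay stations. Fix $r$. At station $j$ services start in the order of arrival, at most $N_j$ are in progress, and all servers work when there is a queue. So, as the initial queues tend to infinity, the fluid limits satisfy the FIFO fluid equations of the single-server network with mean service times divided by $N_j$. Bramson~\cite{B96} proved that these solutions empty in a time proportional to the initial mass, provided that all loads are below one and the classes at each station have equal means. This implies positive recurrence by the fluid limit criterion~\cite{RS,Dai}; see~\cite{DH} for server pools.

\subsection{Equations for the lags}

Consider a Kelly network with Erlang service times and no delay stations. Put $w_j=q_j/\lambda_j$, which is approximately $r$ times the current waiting time. In the network without waiting, let $\Gamma_{jl}(du)$ be the expected number of earlier visits to $l$, made by a typical arrival to $j$, that began $u$ time units ago. We call
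\[
y_j=\sum_l\Gamma_{jl}*w_l
\]
the mean \emph{lag} of the arrivals to $j$. It is the waiting that they have accumulated so far.

For a distribution $F$ on $(0,\infty)$, let $\Phi_Ff$ be the unique locally bounded solution of
\[
u=\max(f,\,F*u)
\]
that vanishes for $t<0$. This is a form of Reed's equation~\cite{Reed}. The map $\Phi_F$ is monotone and subadditive, and $(\Phi_Ff-\Phi_Ff')^*\le(f-f')^*$. Also $\Phi_Ff(t)\le\sup_{v\le t}f(v)$. For a constant service time $s$ it is $\Phi_sf(t)=\max_{n\ge0}f(t-ns)$. Let $U_j=\sum_{n\ge0}F_j^{*n}$.

\begin{lem}\label{l:lag}
For every initial state there are processes $b_j$ such that
\begin{equation}\label{lag}
w_j+y_j+b_j=U_j*I_j/\lambda_j=\Phi_{F_j}(y_j+b_j).
\end{equation}
As long as $z^*(t)+2\xi^*(t)\le\eps_0r$,
\begin{equation}\label{b}
b_j(t)=\Delta_jt/\rho_j+b_j^{\rm in}+O\big(|z(0)|e^{-ct}+\Delta_j+\xi^*(t)+z^*(t)^2/r\big),
\end{equation}
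where $b_j^{\rm in}=O(|z(0)|)$ does not depend on $t$.
\end{lem}

\begin{proof}
Substitute $Q=\sum_l\lambda_lw_lp_l+e$ in \eqref{duh}, and let
\[
G(t)=e^{-Rt}z(0)+\int_0^te^{-R(t-u)}\big(Re(u)\,du+dM(u)\big).
\]
The function $\varphi_{jl}(t)=\one_j\cdot e^{-Rt}p_l$ is the probability that a customer who starts service at $l$ at time $0$, and never waits, is at $j$ at time $t$. Counting pairs of visits, and including the jump at $0$, we have
\[
\lambda_l\,d\varphi_{jl}=\lambda_j(1_{j=l}\delta_0+\Gamma_{jl})*(\delta_0-F_j).
\]
Hence $\one_j\cdot z=\one_j\cdot G+q_j-\lambda_j(\delta_0-F_j)*(w_j+y_j)$. Put $b_j=U_j*(\Delta_j-\one_j\cdot G)/\lambda_j$. By \eqref{dyn}, $\lambda_j(\delta_0-F_j)*(w_j+y_j+b_j)=I_j$, which is the first equality in \eqref{lag}. The second follows because $w_j$ and $I_j$ are non-negative and $w_jI_j=0$.

For an Erlang distribution, $U_j$ is $\delta_0$ plus a density $\lambda_j/\rho_j+O(e^{-ct})$. This accounts for the contributions of $\Delta_j$ and $z(0)$ to \eqref{b}. Let $G^\circ=G-e^{-Rt}z(0)$ and $a=z^*(t)+2\xi^*(t)$. By Lemma~\ref{l:fifo}, $|e|\le C(az^*/r+\xi^*)$ after time $Ca/r$, while $|e|\le2z^*$ always. So $G^\circ=O(\xi^*+(z^*)^2/r)$. The integral of $\one_j\cdot G^\circ$ obeys the same bound, since $\int_0^tG^\circ=R^{-1}(M-G^\circ)+\int_0^te$ and $\one_j\cdot e=0$.
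\end{proof}

The same calculation applies when the rate $\kappa r$ of one input stream is changed to $\kappa(r-x_0'(t))$, for a Lipschitz function $x_0$ of compact support in $(0,\infty)$. Then $b_j$ gains a term $b_j^0$, equal to what $y_j$ would gain if the customers of that stream entered with lag $x_0(t)$. The error in \eqref{b} gains $O(a\sup|x_0'|/r)$, and $\xi$ is now compensated with the new rates.

\subsection{The network}

We first describe the idea. A short positive pulse in the lag means a gap in the arrivals followed by a burst. At a station with constant service time $s$, it causes a pulse of waiting at each later multiple of $s$. We send one pulse to $m$ such stations. A customer who visits all of them at suitable times collects $m$ copies of it. If the $m$ service times are incommensurate, the unwanted copies almost never coincide, and the result is an amplified pulse. Three further stations restore its shape and feed it back.

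We begin with an \emph{ideal network}. Put $\Theta=10^8$ and $\kappa=\Theta/m$. The integer $m>2\Theta$ and the numbers $s_1<\dots<s_m$ and $B>(2m+1)s_m$ are chosen below. The stations are:
\begin{itemize}
\item \emph{repeaters} $i=1,\dots,m$, with constant service times $s_i$;
\item the \emph{filter}, or station $0$, with the Erlang distribution $F$ of mean $4B$ and variance $1$;
\item the \emph{detector}, with zero service time, for which $\Phi f$ means $\sup_{v\le t}f(v)$;
\item the \emph{gate}, with constant service time $3B$.
\end{itemize}
The input streams are as follows. Rates are multiples of $r$. The times refer to customers who do not wait, and are realized by constant travel times between stations.
\begin{itemize}
\item \emph{Writers} have rate $\kappa$. A writer who enters the gate at time $t$ reaches repeater $i$ at time $t+3B+is_m$, for $i=1,\dots,m$, and then leaves.
\item \emph{Readers} of each kind $\nu=1,\dots,m$ have rate $\kappa/m$. For some $t$, a reader reaches repeater $i$ at time $t+3B+is_m+\nu s_i$, for $i=1,\dots,m$, and the filter at time $t+4B$.
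\item \emph{Starters} have rate $\kappa$ and join the readers leaving the filter. A customer of this merged stream goes straight to the gate with probability $1/6.7$. For each $n=1,\dots,6$, with probability $0.95/6.7$ it goes to the detector and reaches the gate $2nB$ later. It leaves after the gate.
\item Each repeater has a stream of rate $1-2\kappa$ that visits only this station.
\end{itemize}

Let $x\ge0$ be twice the mean lag of the merged stream. We follow it once around the network using \eqref{lag} with $b=0$. The wait at the detector is $(x^*-x)/2$. The mean lag at the gate is therefore $(x+\Lambda)/20.1$, and the wait there is $g$, where
\begin{equation}\label{gate}
\Lambda(t)=0.95\sum_{n=1}^6x^*(t-2nB),\qquad
g(t)=\frac1{20.1}\max_{n\ge0}\big[(x+\Lambda)(t-3nB)-(x+\Lambda)(t)\big].
\end{equation}
The mean lag $Y_i(t)$ and the wait $W_i(t)$ at repeater $i$ at time $t+3B+is_m$ are
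\begin{equation}\label{rep}
Y_i(t)=\kappa g(t)+\kappa\sum_{l<i}W_l(t)+\frac\kappa m\sum_\nu\sum_{l<i}W_l\big(t+\nu(s_l-s_i)\big),
\qquad W_i=\Phi_{s_i}Y_i-Y_i .
\end{equation}
Finally, the mean lag of the arrivals to the filter is
\[
\mathcal Lx(t)=\mathcal Ag(t-4B),\qquad\text{where}\quad
\mathcal Ag(t)=\frac1m\sum_\nu\sum_iW_i(t+\nu s_i).
\]
Note that $\mathcal Lx(t)$ depends only on the values of $g$, and of $x$, up to time $t-3B$.

\begin{lem}\label{l:amp}
For every $\delta>0$ one can choose $m$, and then arbitrarily large $s_i$ and $B$ with $4B$ an integer, so that the following holds. Let $\tau_0,\dots,\tau_{\bar k}$ satisfy $|\tau_{k+1}-\tau_k-11B|\le1/2$. Let $0\le g\le2^{k-\bar k}$ on $[\tau_k-\frac12,\tau_k+\frac12]$, and $g=0$ outside these intervals. Then $|\mathcal Ag-\Theta g|\le\delta$ up to time $\tau_{\bar k}+22B$.
\end{lem}

\begin{proof}
If $g$ is changed by at most $d$, the changes $d_i$ of $W_i$ satisfy $d_i\le2\kappa d+4\kappa\sum_{l<i}d_l$. So $d_i\le2\kappa e^{4\Theta}d$, and $\mathcal A$ is Lipschitz in the supremum norm with constant $2\Theta e^{4\Theta}$. At the cost of an error $\delta/2$ we may thus keep only the last $k_0$ intervals, where $k_0$ depends only on $\delta$. Then $g$ is supported within distance $k_0$ of the points $\tau_{\bar k}-11kB$, $0\le k<k_0$.

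Given $m$, choose rationally independent numbers $s_i\in(1,2)$ and $B\in(7m,8m)$, and multiply them all by a large factor. Up to time $\tau_{\bar k}+23B$, the number of multiples of $s_i$ that occur below is bounded independently of this factor. We may therefore assume that translates of the pieces of $g$ overlap only if they correspond to the same integer combination of $B,s_1,\dots,s_m$.

It follows that $\bar W_i(t)=\kappa\sum_{n\ge1}g(t-ns_i)$ equals $\Phi_{s_i}(\kappa g)-\kappa g$ and is at most $\kappa$. Substitute $\bar W_l$ for $W_l$ in the two sums in \eqref{rep}. In the first, at most one term is non-zero. In the second, the non-zero terms have the same $\nu$, which is the coefficient of $s_i$. So each sum, with its prefactor, is at most $\kappa^2$. In the supremum norm,
\[
\|W_i-\bar W_i\|\le4\kappa^2+4\kappa\sum_{l<i}\|W_l-\bar W_l\|,
\qquad\text{whence}\qquad\|W_i-\bar W_i\|\le4\kappa^2e^{4\Theta}.
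\]
Up to an error $4\kappa\Theta e^{4\Theta}$, $\mathcal Ag(t)$ is thus equal to
\[
\frac\kappa m\sum_\nu\sum_i\sum_{n\ge1}g\big(t-(n-\nu)s_i\big).
\]
The terms with $n=\nu$ add up to $\Theta g(t)$. The other non-zero terms have the same $i$ and the same $n-\nu$, so they add up to at most $\kappa$. Now take $m$ large.
\end{proof}

\subsection{Growth of a pulse}

Let $H>0$, $x_0(t)=H(1-(t-2)^2/2)^+$ and $\gamma=1/(11B)$. We will give the starters the lag $x_0$. For a function $x$ put
\[
X(t)=\max\Big(He^{\gamma t},\ \sup_{v\le t}e^{\gamma(t-v)}x(v)\Big).
\]

\begin{prop}\label{p:grow}
The parameters of the ideal network and $\delta,c>0$ can be chosen so that the following holds. Let $f\ge0$ and $x=x_0+F*\Phi_Ff$ satisfy
\begin{equation}\label{loop}
|f(t)-\mathcal Lx(t)|\le\delta X(t-B),\qquad t\le\bar t .
\end{equation}
Then $x^*(t)\ge cHe^{2\gamma t}$ for $2\le t\le\bar t$.
\end{prop}

\begin{proof}
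Take $\delta=10^{-12}$, here and in Lemma~\ref{l:amp}. Below, $o(\cdot)$ refers to $B\to\infty$, and $\mathcal N$ is the normal density with mean $4B$ and variance $1$. We construct times $t_k$, heights $H_k$, and functions $\phi_k$, $f_k$. Initially $t_0=2$, $H_0=H$, $\phi_0=x_0/H$ and $f_0=0$, and we put $H_{-1}=10^{-4}H$. They will satisfy:
\begin{itemize}
\item[(a)] $1-u^2/2\le\phi_k(t_k+u)\le e^{-3u^2/8}$ for all $u$;
\item[(b)] $|t_k-t_{k-1}-11B|\le1/2$ and $10^4\le H_k/H_{k-1}\le\Theta$, for $k\ge1$;
\item[(c)] for $k\ge1$, $0\le f_k\le30H_k$, $f_k$ is supported within $1/2$ of $t_{k-1}+7B$, and $\mathcal N*f_k=H_k\phi_k$.
\end{itemize}
Call $(t_{k-1}+6B,t_k+6B]$ \emph{epoch} $k$, where epoch $0$ starts at $-\infty$. The induction hypothesis is that, up to time $t$,
\begin{equation}\label{ind}
|f-f_k|\le10^{-11}H_k\quad\text{in epoch }k .
\end{equation}
It is trivial for $t<0$. We assume it up to $t$ and extend it to $\min(t+B,\bar t)$. In the first two steps all times are at most $t$.

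\emph{The filter.} For $k\ge1$ let $x_k=F*\Phi_Ff_k$, so that $F*f_k\le x_k\le\sum_{n\ge1}F^{*n}*f_k$. For $n\le6$, $F^{*n}$ is within $o(1)$ in total variation of the normal law with mean $4nB$ and variance $n$. Also $\sum_{n\ge6}F^{*n}[0,23B]=o(1)$. By (a), the $n$-th term of the sum is concentrated near $t_k+4(n-1)B$ and is at most $(1+3(n-1)/4)^{-1/2}H_k+o(H_k)$. Hence
\[
x_k=H_k\phi_k+o(H_k)\ \text{ up to }t_k+3.5B,\qquad x_k\le0.77H_k\ \text{ on }[t_k+B/4,\,t_k+18B].
\]
This also holds for $x_0$. Up to any time in epoch $k$, we have $|f-f_k-f_{k-1}|\le10^{-11}H_k+31H_{k-2}\le0.01H_{k-1}$, where terms $f_{-1}$, $x_{-1}$ and $H_{-2}$ are zero. By the properties of $\Phi_F$, in epoch $k$,
\[
x_k-0.01H_{k-1}\le x\le x_k+x_{k-1}+0.01H_{k-1}.
\]
For large $B$ this gives
\begin{equation}\label{shape}
\begin{aligned}
|x-H_k\phi_k|&\le10^{-4}H_k&&\text{in epoch $k$, up to }t_k+3.5B,\\
x&\le0.8H_k&&\text{on }[t_k+B/4,\,t_{k+1}-B/4].
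\end{aligned}
\end{equation}
In particular $x^*\le0.001H_k$ up to $t_k-B/4$, and $|x^*-H_k|\le0.001H_k$ on $[t_k,t_k+3.5B]$. Also $X\le4H_k$ up to the end of epoch $k$.

\emph{The gate.} The function $\Lambda$ is non-decreasing. It rises by at least $0.948H_k$ across each of the six \emph{steps} $[t_k+2nB-B/4,\,t_k+2nB]$, $1\le n\le6$. Consider the bracket in \eqref{gate} at time $v$, with $u=v-3nB$ and $n\ge1$. It equals $x(u)-x(v)-(\Lambda(v)-\Lambda(u))$, and is not positive if $u<0$.

If $u\in[t_k+B/4,t_{k+1}-B/4]$, then $[u,v]$ contains one of these steps, and the bracket is negative by \eqref{shape}. If $|u-t_k|\le B/4$ and $n\ge2$, then $[u,v]$ contains two steps, and the bracket is again negative. If $|u-t_k|\le B/4$ and $n=1$, then $\Lambda(v)-\Lambda(u)\in[0.948,0.956]H_k$, and the bracket lies between $(\phi_k(u)-0.96)H_k$ and $(\phi_k(u)-0.94)H_k$.

By (a), $g$ is therefore a sum of pulses $g_k$, where $g_k$ is supported within $1/2$ of $t_k+3B$. Moreover $g_k\le0.003H_k$ everywhere, and $g_k\ge0.0017H_k$ within $0.1$ of $t_k+3B$.

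\emph{The next pulse.} Once $g_k$ is complete, put $f_{k+1}=\Theta g_k(\cdot-4B)$. Let $H_{k+1}$ and $t_{k+1}$ be the value and the location of the maximum of $\mathcal N*f_{k+1}$, and define $\phi_{k+1}$ by (c). The second derivative of $\log(\mathcal N*f_{k+1})$ is $-1$ plus the variance of a distribution on an interval of length $1$. So it lies in $[-1,-3/4]$, which gives (a). The point $t_{k+1}-4B$ lies in that interval, and
\[
H_{k+1}\ge0.35\int f_{k+1}\ge10^4H_k,\qquad H_{k+1}\le\sup f_{k+1}\le3\cdot10^5H_k .
\]
This gives (b) and (c).

Now let $v\in(t,t+B]$ be in epoch $k$. Then $f_k$ is already defined, and $\mathcal Lx(v)$ depends only on the part of $g$ up to time $t$. The last pulse that has started in this part, if there is one, has index $k$ or $k-1$. Lemma~\ref{l:amp} gives $|\mathcal Lx(v)-f_k(v)|\le\delta H_k$. With \eqref{loop} we get $|f(v)-f_k(v)|\le5\delta H_k$, which proves \eqref{ind}. The proposition follows from \eqref{shape} and (b).
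\end{proof}

\subsection{Erlang service times}

Fix the ideal network of Proposition~\ref{p:grow} and a small $\sigma>0$. The network of Theorem~\ref{t:kelly} is obtained as follows. The filter is unchanged. The gate and the repeaters get Erlang service times with the prescribed means and variance at most $\sigma^2$. The detector gets exponential service with mean $\sigma$. Each positive travel time is replaced by a separate \emph{transit station}, with Erlang service of that mean and variance at most $\sigma^2$. A fraction $1-\sigma$ of the traffic of a transit station is a new stream that visits only this station. All stations are FIFO and are staffed according to \eqref{hw}.

Let $b_j^0$ correspond to the lag $x_0$ of the starters, as after Lemma~\ref{l:lag}. Put
\[
h(t)=\max\Big(He^{\gamma t},\ \max_j\sup_{v\le t}e^{\gamma(t-v)}w_j(v)\Big).
\]

\begin{lem}\label{l:approx}
Let $\sigma$ be small enough. If \eqref{lag} holds and $|b_j-b_j^0|\le\sigma h$ on $[0,\bar t]$ for all $j$, then $f=y_0$ and $x=x_0+F*\Phi_Ff$ satisfy \eqref{loop}.
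\end{lem}

\begin{proof}
In this proof constants do not depend on $\sigma$. Since routes have bounded length, $f\le Ch$. As $F$ has a density of bounded variation, $x$ is Lipschitz on $(-\infty,t]$ with constant $Ch(t)$. Call a function with this property \emph{regular}. All functions derived from $x$ in the ideal network are regular and bounded by $Cx^*$. We need three facts about a regular function $u\ge0$.

First, replacing a constant delay of $u$ by a random one with mean absolute error $O(\sigma)$ changes the result by $O(\sigma h)$.

Second, let $F_j$ have mean $s$ and variance at most $\sigma^2$. The function $\Phi_su$ is regular, so $d=|\Phi_{F_j}u-\Phi_su|$ satisfies $d\le F_j*d+C\sigma h$. Since $h(t-v)\le e^{-\gamma v}h(t)$, we have $F_j*h\le(1-c)h$. Hence $d=O(\sigma h)$.

Third, let $F_j$ be exponential with mean $\sigma$, and let $v=F_j*\Phi_{F_j}u$. Then $\sigma v'=\Phi_{F_j}u-v\ge0$, and $v\ge F_j*u\ge u-C\sigma h$. Hence $u^*-C\sigma h\le v\le\Phi_{F_j}u\le u^*$.

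At a transit station $y_j+b_j=O(\sigma h)$, so $w_j=O(\sigma h)$. The readers leave the filter with mean lag $F*(y_0+w_0)=x-x_0+O(\sigma h)$, and $b^0$ supplies $x_0$. Now apply the three facts and \eqref{lag} to the detector, the gate, and the repeaters $1,\dots,m$, in this order. At each of them $w_j$ is within $O(\sigma h)$ of its ideal value. Therefore
\[
f=\mathcal Lx+O(\sigma h).
\]
Also $w_0\le f^*+2\sigma h$. So all $w_j\le Cx^*+C\sigma h$, which gives $h\le CX$ for small $\sigma$. Finally,
\[
x(t)\le H+f^*(t)\le H+Cx^*(t-B)+C\sigma X(t),
\]
which gives $X(t)\le CX(t-B)$. Thus the error is at most $C\sigma X(t-B)$, and we take $\sigma\le\delta/C$.
\end{proof}

The network is now fixed.

\begin{prop}\label{p:aval}
There is $\eps_1>0$ such that for every $\beta$ and $K$ there are $c,C$ with the following property. From every state with $|z(0)|\le K\sqrt r$, the process $|z|$ exceeds $\eps_1r$ by time $C\log r$ with probability at least $c$.
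\end{prop}

\begin{proof}
Let $H=K'\sqrt r$, and let $\pr'$ be the law under which the starters have rate $\kappa(r-x_0'(t))$. All intensities are at most $Cr$. By Doob's inequality there is $K''$, independent of $K'$, such that
\[
\xi^*(t)\le K''\sqrt r\,(1+t)\quad\text{for all }t\ge0
\]
with $\pr'$-probability at least $1/2$. Consider this event, for times of order $\log r$ before $|z|$ exceeds $\eps_1r$. By \eqref{duh}, $z^*\le C(h+|z(0)|+\xi^*)$. So Lemma~\ref{l:lag} gives
\[
|b_j-b_j^0|\le C(K+K''+|\beta|)\sqrt r\,(1+t)+C\eps_1h\le\sigma h,
\]
provided that $\eps_1$ is small and $K'$ is large. By Lemma~\ref{l:approx} and Proposition~\ref{p:grow},
\[
cHe^{2\gamma t}\le x^*(t)\le H+Cz^*(t).
\]
Hence $|z|$ exceeds $\eps_1r$ by time $C\log r$. Since $\mathrm{Ent}(\pr'|\pr)=O(1)$, \eqref{ent} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kelly}(ii)]
Consider the stationary process and $V=\sum_jV_j$. By \eqref{stat},
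\[
V=|\bar Q|+O(|\Xi|),\qquad c|z|-C|\Xi|\le V\le C|z| .
\]
With probability $1-o(1)$, both $|\Xi|$ and $|M-M(0)|$ are at most $r^{0.9}$ on $[0,r^{0.6}]$. On this event, \eqref{work} shows that for every fixed $\eps>0$ and all $t\le r^{0.55}$,
\begin{equation}\label{persist}
|z(t)|\ge\eps r\quad\Longrightarrow\quad V\ge cr\ \text{ and }\ |z|\ge cr\ \text{ on }[t,t+c\sqrt r].
\end{equation}
Let $E_t$ be the event that $|z(t)|\le K\sqrt r$ and $|z|>K\sqrt r$ on $[t+C\log r,\,t+c\sqrt r]$. By Proposition~\ref{p:aval} and \eqref{persist}, $\pr(E_0)\ge c\,\pr(|z(0)|\le K\sqrt r)-o(1)$. The events $E_t$ are disjoint as $t$ runs through the multiples of $C\log r$ in $[0,c\sqrt r]$. So $\pr(E_0)\to0$, and $|z(\infty)|/\sqrt r\to\infty$ in probability. The statement about $q$ follows from Lemma~\ref{l:queue}.
\end{proof}

\section{Proof of Theorem~\ref{t:kelly}(iii)}\label{s:linear}

We must rule out that the process is trapped at a scale between $\sqrt r$ and $r$. All feedback passes through the filter, and the routing after the filter does not depend on the past. While the filter has no idle servers, the rest of the network therefore behaves as a feedforward network and drains quickly. While it has idle servers, its workload grows.

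\subsection{An auxiliary result}

Put $\Delta_{\min}=\min_{j\ne0}\Delta_j$, $d(t)=|z(t)-p_0q_0(t)|$ and $\iota(t)=\int_0^tI_0$.

\begin{lem}\label{l:drain}
There is $K\ge1$ with the following property. For every $\eta\in(0,1)$ there are $\eps,\vartheta>0$, and for every $\beta$ with $\beta_0\le\vartheta\min_{j\ne0}\beta_j$ there is $K_0$, such that the following holds. Let $a=|z(0)|\in[K_0\sqrt r,\eps r]$ and $T_a=Ka/\Delta_{\min}$. Then $\Delta_0T_a\le\eta a$. If $t\le T_a$, $\xi^*(t)\le2\eta a$ and $\iota(t)\le a$, then
\begin{align}
|z(t)-z(0)|&\le K\big(d(0)+\iota(t)+\eta a\big),\label{dr1}\\
d(t)&\le K\big(\iota(t)+\eta a\big)\qquad\text{if }t=T_a.\label{dr2}
\end{align}
\end{lem}

\begin{proof}
Since $d(0)\le2a$, \eqref{dr1} implies $|z|\le5Ka$. So it suffices to argue up to the first time that $|z|>6Ka$. Choose $\eps$, $\vartheta$ and $K_0$ so that $(z^*)^2/r$, $\Delta_0T_a$ and all $\Delta_j$ are at most $\eta a$. The constants in the $O(\cdot)$ terms below then depend only on the network.

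Equation \eqref{duh} remains true if $p_0q_0(0)$ is subtracted from both $z$ and $Q$. We apply Lemma~\ref{l:lag} to the shifted equation. Thus $w_0$ is replaced by $\tilde w_0=w_0-w_0(0)$, also in the lags $y_j$, and $|z(0)|$ is replaced by $d(0)$. The first equality in \eqref{lag} holds for all $j$, and the second for $j\ne0$.

Call a function \emph{settled} if it is $O(d(0)+\iota(t)+\eta a)$ on $[0,t]$, and equals a constant plus $O(\iota(t)+\eta a)$ after time $Ca/\Delta_{\min}$. If $K_0$ is large, then $e^{-ca/\Delta_{\min}}\le\eta$. So convolution with an exponentially decaying kernel preserves this property, with a larger $C$. By \eqref{b}, $b_0$ and all $b_j(u)-\Delta_ju/\rho_j$ are settled. Since $F*U_0$ has a bounded density,
\[
F*(\tilde w_0+y_0)=F*U_0*I_0/\lambda_0-F*b_0
\]
is settled too.

The stations $j\ne0$ can be ordered so that $y_j$ is a sum of convolutions of this function and of the $w_l$ with $l\neq0$ preceding $j$. Suppose that $y_j$ is settled. By \eqref{lag},
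\[
0\le w_j(u)\le\sup_{v\le u}(y_j+b_j)(v)-(y_j+b_j)(u).
\]
The function $y_j+b_j$ is the sum of a settled function and a linear one with slope at least $c\Delta_{\min}$. So only $v\ge u-Ca/\Delta_{\min}$ matter in the supremum, and $w_j$ is settled, with constant zero. By induction this holds for all $j\ne0$. Then $y_0$ is settled, and so is
\[
\tilde w_0-I_0/\lambda_0=F*U_0*I_0/\lambda_0-y_0-b_0 .
\]
Since $w_0=(w_0-I_0/\lambda_0)^+$, the function $\tilde w_0$ is settled as well. Insert these bounds in the shifted equation \eqref{duh}, with $e$ bounded as in Lemma~\ref{l:lag}. This gives \eqref{dr1} and \eqref{dr2}, once $K$ exceeds twice all the constants that have occurred.
\end{proof}

\subsection{Proof of Theorem~\ref{t:kelly}(iii)}

Call a state \emph{aligned} if $d\le4K\eta_1|z|$. Here $\eta_1\le1/(100K^2)$ is so small that $c|z|\le V_0\le C|z|$ in aligned states. Take $\eta$ much smaller than $\eta_1/K$, and $\eps\le\eps_1$, $\vartheta$, $K_0$ as in Lemma~\ref{l:drain}. Choose $\eta_2\le\eta$, depending on $\beta$, so that $\xi^*\le\eta_2a$ makes the martingale in \eqref{work} at most $\Delta_0T_a/2$. We may increase $K_0$ later.

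From a state with $a=|z|\in[K_0\sqrt r,\eps r]$, reset the time to zero and run one \emph{stage}. The stage ends when $\iota=\eta_1a$, or at time $T_a$, or when $\xi^*>\eta_2a$, whichever comes first. In the last case it \emph{fails}. By Doob's inequality, the probability of failure is at most $C\sqrt r/a$. A stage lasts at most $Ca/\sqrt r$ and ends with $|z|\le5Ka$.

First repeat stages until the state is aligned or $|z|\notin[K_0\sqrt r,\eps r]$. Consider
\[
\Upsilon=V_0-\frac{\eta_1}{10K}|z|
\]
over a stage that does not fail. If the stage ends with $\iota=\eta_1a$, then by \eqref{work} $\Upsilon$ increases by at least $\eta_1a/2-C\eta a$. If it ends at $T_a$, then by \eqref{dr2} either the new state is aligned or $|z|\le a/2$. In the second case $\Upsilon$ increases by at least $\eta_1a/(20K)-C\eta a$. In every case, including failure, $\Upsilon$ decreases by at most $Ca$.

Add a bonus $Cr$ to $\Upsilon$ on reaching an aligned state. For large $K_0$, each stage then increases $\Upsilon$ by at least $ca$ in conditional mean, which is at least $c\sqrt r$ times its duration. Since $|\Upsilon|\le Cr$, the expected total duration of these stages is $O(\sqrt r)$.

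Next consider a stage that starts in an aligned state and does not fail. We have $q_0(0)\ge0.9a$, and \eqref{dr1} gives $|z(t)-z(0)|\le6K^2\eta_1a\le a/10$. So $q_0>0$ throughout, and $\iota=0$. By \eqref{dr2} the new state is aligned, and $V_0$ has decreased by at least $\Delta_0T_a/2\ge ca$. Along successive stages $V_0$, which is comparable to $|z|$, thus decreases geometrically. Their total duration is $O(\sqrt r)$, and the total probability of failure is $O(1/K_0)\le1/2$.

So from any state, $|z|$ is outside $[K_0\sqrt r,\eps r]$ at some time before $C\sqrt r$, with probability at least $1/4$. By Proposition~\ref{p:aval}, it exceeds $\eps r$ by time $2C\sqrt r$ with probability at least $c$. By \eqref{persist}, the stationary process spends an expected time at least $c\sqrt r$ in $\{V\ge cr\}$ during $[0,3C\sqrt r]$. Hence $\pr(V(\infty)\ge cr)\ge c$. As $V=|\bar Q|+O(|\Xi|)$ and $\E|\bar Q|\le C\,\E q(\infty)$, we obtain $\E q(\infty)\ge cr$. \qed

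\section{Proof of Theorem~\ref{t:pool}}\label{s:pool}

We drop the index $0$. Let $\one$ be the all-ones vector. For fixed $r$ and small $\eta>0$, the function $(\one_0+\eta\one)\cdot R^{-1}Z$ has drift at most $-\Delta/2$ when all servers are busy or the delay stations hold many customers. Positive recurrence follows from Foster's criterion.

We may delete the types from which the pool cannot be reached. This changes neither the pool nor $\chi$. Then the row vector $\one_0^Te^{-R}$ is strictly positive. Since $\bar Q(t+1)\ge e^{-R}\bar Q(t)$ and $V=\one_0\cdot\bar Q+O(|\Xi|)$, \eqref{stat} gives
\begin{equation}\label{apriori}
V(t)\ge-C|\Xi(t)|,\qquad |z(t)|\le C\big(V(t+1)^++|\Xi(t)|+|\Xi(t+1)|\big).
\end{equation}

Let $A=-R(\Id-p\one_0^T)$. By the matrix determinant lemma,
\[
\det(s\,\Id-A)=s\,\chi(s)\det(s\,\Id+R).
\]
So $0$ is a simple eigenvalue, with eigenvector $p$. No other eigenvalue is imaginary, and one eigenvalue $s$ has $\mathrm{Re}\,s>0$. Let $\Pi$ be the spectral projection onto the non-zero eigenvalues, and let $\zeta=\Pi z=z-pV/\chi(0)$. By \eqref{dyn},
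\begin{equation}\label{zeta}
d\zeta=A\zeta\,dt+\Pi R\big(e+p(I-\Delta)\big)dt+\Pi\,dM,\qquad
\psi=(\Id-p\one_0^T)\zeta+p(\Delta-I)-e .
\end{equation}
On any time interval we can solve the stable part of this equation forward and the unstable part backward. This expresses $\zeta(t)$ through the forcing and the values of $\zeta$ at the two ends, with weights $O(e^{-\gamma'|t-u|})$ for some $\gamma'>0$. We call this the \emph{two-sided formula}.

\subsection{An auxiliary result}

The next lemma says that a large workload cannot stay nearly constant for long.

\begin{lem}\label{l:stall}
For every $K$ there are $\eta,\eps,c,C>0$ such that the following holds for every initial state. If $T$ is an integer, $C\log r\le T\le r^{1/3}$ and $T(\Delta+\sqrt r)\le\eta a\le\eta\eps r$, then
\[
\pr\Big(V\ge a\text{ and }|z|\le Ka\text{ on }[0,T],\ \int_0^TI\le2\eta a\Big)\le e^{-cT}.
\]
\end{lem}

\begin{proof}
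After the first time that $|z|>Ka$, continue the transition counts as Poisson processes with the nominal rates. This does not affect the event in the lemma, and all intensities are now between $cr$ and $Cr$. Let $\eps'=CK\eps$ be the bound on $\omega$ given by Lemma~\ref{l:fifo}. Let $\Omega_l'$ be the largest oscillation of $\xi$ on a subinterval of $[l,l+1]$ of length $\eps'$.

Given the past at time $l$, the variable $\Omega_l/\sqrt r$ has bounded exponential moments of each fixed order, and $\E(\Omega_l')^4\le C\eps'r^2$ for large $r$. So for any $\delta>0$ and all small enough $\eps$, Chernoff's bound gives
\begin{equation}\label{good}
\max_{l<T}\Omega_l\le\sqrt{rT}\le r^{2/3},\qquad\sum_{l<T}\Omega_l\le CT\sqrt r,\qquad\sum_{l<T}\Omega_l'\le\delta T\sqrt r,
\end{equation}
except with probability $CTe^{-cT}$. Assume \eqref{good} and the event in the lemma.

\emph{There is no idleness in the middle.} By Lemma~\ref{l:fifo}, $|e|\le C(\eps'K+\eta)a$ on $[1,T]$. The two-sided formula gives $|\zeta|\le C(\eps'K+\eta)a+o(a)$ on $[T/8,7T/8]$. Since
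\[
q-I=V/\chi(0)+\one_0\cdot\zeta-\Delta,
\]
we have $I=0$ there, if $\eta$ and $\eps$ are small.

\emph{The deviations are small.} On this interval
\[
e(t)=\int_{t-\omega(t)}^tD_0\psi\,du+O\big(\Omega'_{\lfloor t\rfloor-1}+\Omega'_{\lfloor t\rfloor}\big).
\]
Let $\varphi_l$ be the supremum of $|\zeta|+|\psi|$ on $[l,l+1]$. The two-sided formula gives
\[
\varphi_l\le C\sum_ke^{-\gamma'|l-k|}(\eps'\varphi_k+d_k),
\]
where $d_k=\Delta+\Omega_k$, increased by $Cr$ near the two ends. For small $\eps'$, iteration yields
\begin{equation}\label{absorb}
\varphi_l\le C\sum_ke^{-\gamma'|l-k|/2}d_k .
\end{equation}
As $T\ge C\log r$, the ends contribute at most $1$ on $[T/4,3T/4]$. So $|\psi|\le Cr^{2/3}$ there. By \eqref{dyn} and Lemma~\ref{l:fifo}, $|\omega(t)-\omega(u)|\le C(1+|t-u|)r^{-1/3}$ on this interval.

Fix an integer $i\in[3T/8,5T/8]$. Let $(\zeta^\circ,\psi^\circ,e^\circ)$ be the constant solution of \eqref{zeta} with $I=0$, $M=0$ and $e^\circ=\min(\omega(i),\eps')D_0\psi^\circ$. For small $\eps'$ it exists and is $O(\Delta)$, and it is known at time $i$. The differences $\zeta-\zeta^\circ$, $\psi-\psi^\circ$ and $e-e^\circ$ satisfy the same equations without $\Delta$, and with an additional error $O((1+|t-i|)r^{1/3})$ in $e$. So \eqref{absorb} holds for the differences, with
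\[
d_k=\Omega_k+(1+|k-i|)r^{1/3}
\]
away from the ends of $[T/4,3T/4]$.

\emph{The noise would be predictable.} Let $\ell$ be a left eigenvector of $A$ for $s$, and let $u_i=\ell\cdot(\zeta-\zeta^\circ)$. Then $du_i=su_i\,dt+\ell\cdot R(e-e^\circ)\,dt+\ell\cdot dM$. For a fixed integer $L\ge1$,
\begin{equation}\label{predict}
\Big|u_i(i)+\int_i^{i+L}e^{-s(t-i)}\ell\cdot dM\Big|
\le e^{-L\,\mathrm{Re}\,s}|u_i(i+L)|+C\int_i^{i+L}e^{-(t-i)\mathrm{Re}\,s}|e-e^\circ|\,dt .
\end{equation}
By \eqref{absorb} and \eqref{good}, the sum over $i$ of the right sides is at most
\[
C\big(e^{-L\,\mathrm{Re}\,s}+\eps'+\delta+o(1)\big)T\sqrt r,
\]
where $C$ does not depend on $L$, $\eps'$ or $\delta$.

On the other hand, the jumps of $Z$ span the whole space. So, given the past at time $i$, the stochastic integral in \eqref{predict} has mean zero, variance at least $cr$ and fourth moment at most $Cr^2$, uniformly in $L$. The variable $u_i(i)$ is known at time $i$; set it to zero if $|z|$ has already exceeded $Ka$. By the Paley-Zygmund inequality, the left side of \eqref{predict} is at least $c_1\sqrt r$ with conditional probability at least $c_1$, where $c_1$ does not depend on $L$ or $\eps$. Apply Azuma's inequality in each residue class of $i$ modulo $L$. Except with probability $Le^{-cT/L}$, the sum of the left sides is at least $c_1^2T\sqrt r/10$. For large $L$ and small $\delta$ and $\eps$, the two bounds are incompatible.
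\end{proof}

\subsection{Proof of Theorem~\ref{t:pool}}

Say that the noise on $[t,t+T+2]$ is \emph{small at level $a$} if $|\Xi|\le C_0a$ there, and the oscillation of $\one_0\cdot R^{-1}M$ plus $\Delta(T+2)$ is at most $\eta a$. Here $C_0$ is a large constant depending only on the network. Suppose in addition that
\begin{equation}\label{stall}
V(t)\ge2a,\qquad V(t+T+2)\le(2+\eta)a .
\end{equation}
Then \eqref{work} gives $(2-\eta)a\le V\le(2+2\eta)a$ and $\int I\le2\eta a$ on the interval. By \eqref{apriori}, $|z|\le Ka$ on $[t,t+T+1]$, where $K$ does not depend on $\eta\le1$. So the event of Lemma~\ref{l:stall} occurs on a subinterval of length $T$ with integer ends. Take $\eta$ and $\eps$ from the lemma for this $K$.

For the stationary process, let $S(t)=1$ if $V(u)\ge2\eps r$ for some $u\le t$ and $V>\eps r$ on $[u,t]$. Otherwise let $S(t)=0$. Put $T_1=\log^3r$.

\emph{Descent is rare.} Let $a=\eps r/2$ and $T=\lfloor\eta'r^{1/3}\rfloor$, with a small $\eta'>0$. By \eqref{noise} with $v=r^{2/3}$, the noise is small at level $a$ on all such intervals within $[-r,r]$, except with probability $e^{-cr^{1/3}}$. Suppose that $S$ changes from $1$ to $0$ at time $t'\in(0,T_1]$. Then $V(t')\le2a$, and by \eqref{work} $V<2\eps r$ on $[t'-T-2,t']$. So $V(t'-T-2)>2a$, and \eqref{stall} holds. Lemma~\ref{l:stall}, a union bound and stationarity give
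\begin{equation}\label{flux}
\pr\big(S(0)=0,\,S(T_1)=1\big)=\pr\big(S(0)=1,\,S(T_1)=0\big)\le e^{-cr^{1/3}} .
\end{equation}

\emph{Ascent is less rare.} Choose $a_0=o(r^{2/3})$ with $(\Delta+\sqrt r\log r)\log r=o(a_0)$. Let $\pr'$ be the law under which the input rates on $[0,1]$ are multiplied by $1+4a_0/r$. Then $\mathrm{Ent}(\pr'|\pr)=o(r^{1/3})$. Under $\pr'$ the process $M$ has the drift $4a_0\alpha$ on $[0,1]$, and its martingale part still satisfies \eqref{noise}. Take $T=\lceil C\log r\rceil$. By \eqref{work}, \eqref{apriori} and \eqref{noise} with $v=\sqrt r\log r$, the following holds with $\pr'$-probability $1-o(1)$: $V(1)\ge2a_0$, and the noise is small at every level $a\ge a_0$ on all intervals of length $T+2$ within $[1,T_1]$.

Apply Lemma~\ref{l:stall} at the times $t=1+k(T+2)$, with $a=V(t)/2$, as long as $V(t)<2\eps r$. Except with probability $1/r$ each time, \eqref{stall} fails, so $V$ grows by the factor $1+\eta/2$. Thus $V$ reaches $2\eps r$ by time $O(\log^2r)$. By \eqref{work} it then stays above $\eps r$ until $T_1$. Hence $\pr'(S(T_1)=1)\to1$.

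The law of $S(0)$ is the same under $\pr$ and $\pr'$. By \eqref{ent} and \eqref{flux},
\[
\pr\big(S(0)=0\big)\le\pr'\big(S(0)=0,\,S(T_1)=1\big)+o(1)\le\frac{o(r^{1/3})}{cr^{1/3}}+o(1)\longrightarrow0 .
\]
So $\pr(V(\infty)>\eps r)\to1$. Since $V\le C|z|$, Lemma~\ref{l:queue} completes the proof. \qed

\end{document}
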